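\documentclass[prd,aps,preprint,amsmath,nofootinbib,amssymb,eqsecnum,tightenlines]{revtex4-1}
\usepackage{slashed}

\begin{document}

\title{$(g-2)_\mu$ Versus Missing-Energy Decays Induced by a Flavored Light $Z'$ with Arbitrary Quark Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kang and Shigekami linked $(g-2)_\mu$ to $K_L\to\pi^0Z'$ through the light gauge boson of $(B-L)_{23}$. They kept one loop diagram and left open whether right-handed quark mixing can save the scenario. We calculate the complete one-loop $d_j\to d_iZ'$ vertex for any number of up-type singlet vector-like quarks. In the minimal model it has a fixed sign, so the required cancellation cannot occur. We then drop the assumptions on the quark mixing and the charges. A sum rule that top and gauge loops do not renormalize, together with the CP violation of the CKM matrix, turns four flavor-changing transitions into a bound on the family dependence of the doublet charges. For an invisible $Z'$ below $2m_\mu$ we find $m_{Z'}/(g\Delta q)>1.1$ TeV at leading order, where $\Delta q$ is the smallest nonzero charge difference. The bound is optimal within 2\% for its inputs, and it rises to 140 TeV unless the charges single out a doublet that is mostly $b_L$.
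\end{abstract}

\maketitle

\section{Introduction and earlier results}

A gauge boson below the dimuon threshold can shift the muon magnetic moment and escape detection by decaying into neutrinos. If the quarks carry family-dependent charges, it also appears as missing energy in flavor-changing neutral current (FCNC) decays. Its longitudinal mode enhances these rates by $1/m_{Z'}^2$~\cite{DLP}.

Kang and Shigekami considered the group $(B-L)_{23}$, which leaves the first family neutral, and arranged the tree-level FCNCs to lie in the up sector~\cite{KS1}. In Ref.~\cite{KS2} they estimated the induced $s\to dZ'$ vertex from one $W$-loop diagram. In their Scenario I, a coupling $g\sim10^{-5}$ explained the events then reported by KOTO. In their Scenario II, a cancellation controlled by the right-handed mixing matrix $W_u$ allowed $g\sim10^{-3}$, as $(g-2)_\mu$ required. Whether $W_u$ could also remove the resulting conflict with $B$ decays was left open.

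Both anomalies have since faded. KOTO finds BR$(K_L\to\pi^0\nu\bar\nu)<2.2\times10^{-9}$~\cite{KOTO}, and $a_\mu^{\rm exp}-a_\mu^{\rm SM}=38(63)\times10^{-11}$~\cite{WP}. The question behind Ref.~\cite{KS2} remains: how well can quark mixing hide a flavored light gauge boson?

The flavor bounds that we know do not answer it. Refs.~\cite{MC,Eguren,MZ,HS} constrain the individual FCNC couplings. Limits on the gauge coupling itself assume an alignment of the mixing matrices~\cite{Babu,Jho,Greljo}. Closest to us, Greljo {\it et al.} obtain $m_{Z'}/(gq_3)\gtrsim7$ TeV from $D\to\pi Z'$ for a down-aligned third-family charge $q_3$~\cite{Greljo}. That decay sees only the vector coupling, which a right-handed rotation can cancel. It is also well known that $SU(2)_L$ ties kaon and charm FCNCs together~\cite{Blum,GKLP}, including those of an axion~\cite{BH}. In particular, Ref.~\cite{GKLP} showed that their CP-violating parts agree up to a small third-family term. We use that small term to bound the one direction in flavor space which the two-family argument misses.

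We obtain two results. The first is a closed, finite and gauge-independent formula for the one-loop vertex. It extends the effective-theory matching of Ref.~\cite{Bauer} and the single top partner of Ref.~\cite{KSZ} to any number of singlet quarks with unequal external charges; for the analogous $Z$ penguin see Ref.~\cite{BG}. The second is a bound on $g/m_{Z'}$ that holds for all left- and right-handed quark mixings. To our knowledge it is the first such bound that covers every family-dependent assignment of doublet charges.

Section~\ref{sec:exp} collects the experimental inputs, and Section~\ref{sec:model} defines the models. The loop calculation and the answer to the question of Ref.~\cite{KS2} are in Section~\ref{sec:loop}. Section~\ref{sec:general} derives the general bound, and we conclude in Section~\ref{sec:con}.

\section{Searches in charm, strange and bottom decays}
\label{sec:exp}

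Throughout, $Z'$ is invisible and $m_{Z'}<2m_\mu$. Its low-energy couplings to quark mass eigenstates are
\begin{equation}
{\cal L}=Z'_\mu\,\bar f_i\gamma^\mu\left(g^L_{ij}P_L+g^R_{ij}P_R\right)f_j,\qquad g^{V,A}=\tfrac12(g^R\pm g^L).
\end{equation}
We need limits of the form
\begin{equation}\label{eps}
|g^L_{ij}|/m_{Z'}\le\epsilon_{ij},\qquad ij=uc,\ ds,\ db,\ sb,
\end{equation}
which hold whatever $g^R$ is. Both $g^V$ and $g^A$ must therefore be constrained.

A baryon decay $B_1\to B_2Z'$ constrains both at once. Let $u=m_{Z'}^2/(M_1-M_2)^2$. With constant form factors, and dropping $m_{Z'}^2/(M_1+M_2)^2\le1\%$, the rate~\cite{MC,Eguren} reduces to
\begin{equation}
{\rm BR}=\frac{C\sqrt{1-u}}{m_{Z'}^2}\left[(1-u)f_1^2|g^V|^2+(1+2u)g_1^2|g^A|^2\right],\qquad
C=\frac{(M_1^2-M_2^2)^3}{16\pi M_1^3\Gamma_1}.
\end{equation}
Since $g^L=g^V-g^A$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
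\frac{|g^L|^2}{m_{Z'}^2}\le\frac{\rm BR}{C\sqrt{1-u}}\left[\frac{1}{(1-u)f_1^2}+\frac{1}{(1+2u)g_1^2}\right].
\end{equation}
The inputs are the following.
\begin{itemize}
\item $c\to u$. BESIII finds BR$(\Lambda_c\to pX)<8.0\times10^{-5}$ for a massless invisible $X$~\cite{BES}. Its signal region reaches $m_X=316$ MeV, and Ref.~\cite{Eguren} adopts $1.6\times10^{-4}$ over that range. We use Eq.~\eqref{CS} with $C=4.2\times10^{10}~{\rm GeV}^2$, $f_1=0.672$ and $g_1=0.602$~\cite{Meinel}.\footnote{We do not use the CLEO recast of $D^+\to\pi^+X$~\cite{MC}, in view of the $\tau$ background discussed in Ref.~\cite{MZ}. Adding it, or the $D^0\to\omega X$ data~\cite{HS}, can only strengthen our bounds.}

\item $s\to d$. The observed $\Sigma^+$ modes leave room for BR$(\Sigma^+\to pX)<4.9\times10^{-3}$ at any mass~\cite{MC,Eguren}, so there is no gap near $m_{\pi^0}$. Here $C=2.2\times10^{11}~{\rm GeV}^2$, $|f_1|=1$ and $|g_1|=0.34$. For a very light $Z'$, kaons do better: $m_{Z'}/|g^V_{ds}|>8.1\times10^{11}$ GeV~\cite{MZ} and $m_{Z'}/|g^A_{ds}|>6.4\times10^7$ GeV~\cite{OKA}.

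\item $b\to d,s$. The lower limits on $m_{Z'}/|g^V|$ and $m_{Z'}/|g^A|$ are $1.2\times10^8$ and $4.7\times10^7$ GeV for $b\to d$, and $3.4\times10^8$ and $1.4\times10^8$ GeV for $b\to s$~\cite{MZ}. The $Z'$ mass is negligible in these decays. We use $|g^L|\le|g^V|+|g^A|$.
\end{itemize}
Table~\ref{tab:in} lists the results. We treat each 90\% C.L. limit as a strict inequality and take central values of the form factors.

\begin{table}[h]
\begin{center}
\begin{tabular}{c|cccc}
 & $\epsilon_{uc}$ & $\epsilon_{ds}$ & $\epsilon_{db}$ & $\epsilon_{sb}$\\ \hline\hline
any $m_{Z'}<2m_\mu$ & ~14~ & ~55~ & ~3.0~ & ~1.0~\\
$m_{Z'}$ below the experimental resolutions & 9.7 & 1.6 & 3.0 & 1.0\\ \hline
\end{tabular}
\end{center}
\caption{The limits of Eq.~\eqref{eps}, in units of $10^{-8}~{\rm GeV}^{-1}$. Numbers in the text refer to the first row.}
\label{tab:in}
\end{table}

\section{The flavored light $Z'$}
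\label{sec:model}

\subsection{The general setting}
\label{sec:setting}

At the weak scale, let $Z'$ couple to a current that is invariant under the Standard Model (SM) gauge group,
\begin{equation}\label{current}
{\cal L}=gZ'_\mu\left(\bar Q\gamma^\mu X_QQ+J^\mu_{\rm rest}\right).
\end{equation}
Here $X_Q$ is a Hermitian matrix acting on the three quark doublets. Its eigenvalues are the doublet charges, and its eigenvectors are arbitrary. The current $J_{\rm rest}$ contains arbitrary couplings to the right-handed quarks, the leptons and the Higgs doublet. Other new particles are heavy, and we neglect their $v^2/\Lambda^2$ effects. If vector-like doublets mix with $Q$, the charges are the effective ones left after integrating them out. Section~\ref{sec:general} uses this setting.

\subsection{The $(B-L)_{23}$ model and its singlet completions}

For the loop calculation we keep the heavy quarks. Take one Higgs doublet, neutral under the new $U(1)$, and any number of singlet scalars and of up-type singlet vector-like quarks. The down quarks then have definite vector-like charges $q={\rm diag}(q_d,q_s,q_b)$ at tree level. For $(B-L)_{23}$, $q={\rm diag}(0,\frac13,\frac13)$.

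Let $\alpha,\beta$ label all up-type mass eigenstates, with mass matrix $M={\rm diag}(m_\alpha)$ and $Z'$ couplings $gX_L$ and $gX_R$. The CKM matrix $V_{\alpha j}$ is rectangular, and its column $j$ is the isospin partner of $d_{Lj}$. This partner has charge $q_j$. Its only mass term comes from the neutral Higgs, which pairs it with a right-handed field of the same charge. Therefore
\begin{equation}\label{ward}
V^\dagger V=1,\qquad X_LV=Vq,\qquad X_RMV=MVq.
\end{equation}
The last relation shows that $V^\dagger M^2Vq=V^\dagger MX_RMV$ is Hermitian. Hence $q$ commutes with $V^\dagger M^2V$:
\begin{equation}\label{gim2}
(q_i-q_j)\sum_\alpha\lambda_\alpha x_\alpha=0,\qquad
\lambda_\alpha\equiv V^*_{\alpha i}V_{\alpha j},\qquad x_\alpha\equiv m_\alpha^2/m_W^2.
\end{equation}

The minimal model of Ref.~\cite{KS1} has one vector-like quark $U$, of charge $\frac13$. Each of $X_L$ and $X_R$ then has a single null vector, and Eq.~\eqref{ward} identifies both:
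\begin{equation}\label{Xmin}
3(X_L)_{\alpha\beta}=\delta_{\alpha\beta}-V_{\alpha d}V^*_{\beta d},\qquad
3(X_R)_{\alpha\beta}=\delta_{\alpha\beta}-w_\alpha w_\beta^*,\qquad
w_\alpha=\frac{m_\alpha V_{\alpha d}}{\sqrt{\sum_\beta m_\beta^2|V_{\beta d}|^2}}.
\end{equation}
The vector $w^*$ is the first row of $W_u$, which Ref.~\cite{KS2} scanned freely. In the minimal model it has no independent phase. Writing $\rho_\alpha=|w_\alpha|^2$, one has $\rho_u\simeq0$, $\rho_c\simeq0.01\rho_t$ and $\rho_U\simeq1-\rho_t$.

\section{$K\to\pi Z'$ from the complete one-loop vertex}
\label{sec:loop}

\subsection{Calculation of $d_j\to d_iZ'$}

Only $W^\pm$ and the charged Goldstone boson change the flavor of a down quark. Neither carries the new charge, so $Z'$ attaches to the internal up-type quark or to an external leg. We neglect external masses and momenta compared with $m_W$, which also removes the effect of kinetic mixing. The loops then generate
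\begin{equation}\label{dL}
\delta{\cal L}=\bar d_L\,{\cal Z}\,i\slashed\partial\,d_L+g\,\bar d_L\,\Gamma\,\slashed Z'd_L-\left(\bar d_L\,S\,m\,d_R+{\rm h.c.}\right),
\end{equation}
where $m={\rm diag}(m_d,m_s,m_b)$ and ${\cal Z}$, $\Gamma$, $S$ are Hermitian.

We work in $D$ dimensions and in a general $R_\xi$ gauge, with $m_W=1$. Define
\begin{gather}
\Pi_\alpha=\frac1{l^2-x_\alpha},\qquad \Pi_W=\frac1{l^2-1},\qquad \Pi_\xi=\frac1{l^2-\xi},\nonumber\\
\langle f\rangle=\frac{16\pi^2}{i}\int\!\frac{d^Dl}{(2\pi)^D}f,\qquad N=\frac{g_2^2}{32\pi^2},\qquad\zeta=\frac{D-2}{D}.
\end{gather}
The $W$ propagator is $-i[g_{\mu\nu}\Pi_W-l_\mu l_\nu(\Pi_W-\Pi_\xi)]$, and the Goldstone boson couples to $\frac{g_2}{\sqrt2}\bar u_\alpha V_{\alpha j}(m_\alpha P_L-m_jP_R)d_j$. Using $\slashed l\gamma^\mu\slashed l\to-\zeta l^2\gamma^\mu$, we obtain
\begin{align}
\Gamma_{ij}=N\sum_{\alpha\beta}V^*_{\alpha i}V_{\beta j}\Big\langle\Pi_\alpha\Pi_\beta\Big\{
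&(D-2)\,\Pi_W\left[\zeta l^2X_L-m_\alpha m_\beta X_R\right]\nonumber\\
&-(\Pi_W-\Pi_\xi)\left[l^4X_L-\zeta l^2m_\alpha m_\beta X_R\right]\nonumber\\
&+\Pi_\xi\,m_\alpha m_\beta\left[\zeta l^2X_R-m_\alpha m_\beta X_L\right]\Big\}_{\alpha\beta}\Big\rangle .
\label{Gamma}
\end{align}
The first line is the diagram of Ref.~\cite{KS2}. The second comes from the $l_\mu l_\nu$ term and the third from the Goldstone boson. An external momentum routed through the quark line acts like a constant $Z'$ with $X_L=X_R=1$. The mass term arises from the Goldstone loop alone. Thus
\begin{equation}
{\cal Z}=\Gamma\big|_{X_L=X_R=1},\qquad S_{ij}=N\sum_\alpha\lambda_\alpha x_\alpha\langle\Pi_\alpha\Pi_\xi\rangle .
\end{equation}

Consider first the gauge dependence. The $\Pi_\xi X_R$ terms in Eq.~\eqref{Gamma} cancel. The $\Pi_\xi X_L$ terms combine into
\begin{equation}
\Pi_\alpha\Pi_\beta\,(l^4-x_\alpha x_\beta)=1+x_\alpha\Pi_\alpha+x_\beta\Pi_\beta .
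\end{equation}
For any function $f$, Eq.~\eqref{ward} gives
\begin{equation}\label{sep}
\sum_{\alpha\beta}V^*_{\alpha i}(X_L)_{\alpha\beta}V_{\beta j}\left[f(x_\alpha)+f(x_\beta)\right]=(q_i+q_j)\sum_\alpha\lambda_\alpha f(x_\alpha).
\end{equation}
Let a hat denote the terms proportional to $\Pi_W$. For $i\ne j$ it follows that
\begin{equation}\label{hat}
\Gamma_{ij}=\hat\Gamma_{ij}+(q_i+q_j)S_{ij},\qquad {\cal Z}_{ij}=\hat{\cal Z}_{ij}+2S_{ij}.
\end{equation}

Next we return to canonical mass eigenstates, which accounts for the external-leg diagrams. The rescaling $d_L\to(1-{\cal Z}/2)d_L$ changes the left-handed charge to $q+\Gamma-\frac12\{{\cal Z},q\}$. It changes the mass matrix to $(1+E)m$, with $E=S-{\cal Z}/2$. Now rotate $d_{L,R}\to(1+A_{L,R})d_{L,R}$ with anti-Hermitian $A_{L,R}$. The $ij$ and $ji$ mass terms vanish if
\begin{equation}
(E-A_L)_{ij}m_j+m_i(A_R)_{ij}=0,\qquad (E+A_L)_{ij}m_i-m_j(A_R)_{ij}=0 .
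\end{equation}
With $r=m_i/m_j$ the solution is
\begin{equation}
(A_L)_{ij}=\frac{1+r^2}{1-r^2}E_{ij},\qquad (A_R)_{ij}=\frac{2r}{1-r^2}E_{ij}.
\end{equation}
The rotations add $(q_i-q_j)(A_{L,R})_{ij}$ to the charge matrices. By Eq.~\eqref{hat}, $E_{ij}=-\hat{\cal Z}_{ij}/2$, and so
\begin{equation}\label{gLR}
\frac{g^L_{ij}}{g}=\hat\Gamma_{ij}-q_i\hat{\cal Z}_{ij}+\frac{r^2}{1-r^2}(q_j-q_i)\hat{\cal Z}_{ij},\qquad
\frac{g^R_{ij}}{g}=\frac{r}{1-r^2}(q_j-q_i)\hat{\cal Z}_{ij}.
\end{equation}
All dependence on $\xi$ has dropped out.

The integrals are divided differences, $f[x,y]\equiv[f(x)-f(y)]/(x-y)$. Start from
\begin{equation}
\left\langle\frac{l^{2k}}{l^2-t}\right\rangle=t^{k+1}(L+1-\ln t),\qquad L=\frac{2}{4-D}-\gamma_E+\ln\frac{4\pi\mu^2}{m_W^2}.
\end{equation}
By partial fractions, $\langle l^{2k}\Pi_\alpha\Pi_\beta\Pi_W\rangle$ is the second divided difference of this function at $t=x_\alpha,x_\beta,1$. Also $\zeta L\to\frac12L-\frac14$ and $(D-2)\zeta L\to L-\frac32$. The result is
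\begin{equation}
\hat\Gamma_{ij}=N\sum_{\alpha\beta}V^*_{\alpha i}V_{\beta j}\left[(X_L)_{\alpha\beta}I_L(x_\alpha,x_\beta)+(X_R)_{\alpha\beta}I_R(x_\alpha,x_\beta)\right],
\end{equation}
where
\begin{align}
I_L(x,y)&=-\tfrac32-(L+1)(x+y)+x\ln x+y\ln y+F_L(x,y),\label{IL}\\
I_R(x,y)&=\left(\tfrac12L+\tfrac14\right)\sqrt{xy}+F_R(x,y),\label{IR}\\
F_L(x,y)&=\frac{xy}{x-y}\ln\frac xy,\qquad F_R(x,y)=-\tfrac12\sqrt{xy}\,\phi[x,y],\qquad \phi(t)=\frac{t(t-4)\ln t}{t-1}.
\end{align}
For equal arguments one needs
\begin{equation}\label{h}
\phi'(x)=\ln x+1-3h(x),\qquad h(x)=\frac{x-1-\ln x}{(x-1)^2}=\int_0^1\frac{t\,dt}{1+t(x-1)}.
\end{equation}

By Eqs.~\eqref{ward}, \eqref{gim2} and \eqref{sep}, the terms proportional to $x+y$ and $\sqrt{xy}$ contribute $-(\frac32L+\frac74)N\sum_\alpha\lambda_\alpha x_\alpha$ to $\hat{\cal Z}_{ij}$, and $q_i$ times this to $\hat\Gamma_{ij}$. They cancel in $\hat\Gamma-q_i\hat{\cal Z}$, and they vanish when multiplied by $q_j-q_i$. What remains is finite:
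\begin{align}
\hat\Gamma_{ij}-q_i\hat{\cal Z}_{ij}={}&N\sum_{\alpha\beta}V^*_{\alpha i}V_{\beta j}\left[(X_L-q_i)_{\alpha\beta}F_L(x_\alpha,x_\beta)+(X_R-q_i)_{\alpha\beta}F_R(x_\alpha,x_\beta)\right]\nonumber\\
&+N(q_j-q_i)\sum_\alpha\lambda_\alpha x_\alpha\ln x_\alpha,\label{master1}\\
(q_j-q_i)\hat{\cal Z}_{ij}={}&\tfrac32N(q_j-q_i)\sum_\alpha\lambda_\alpha x_\alpha\left[\ln x_\alpha+h(x_\alpha)\right].\label{master2}
\end{align}
Eqs.~\eqref{gLR}, \eqref{master1} and \eqref{master2} give the complete one-loop vertex. They are exact in all up-type masses and mixing angles. The Appendix compares them with known limits.

\subsection{Analysis of the minimal model}

Take $i=d$ and $j=s$ or $b$. Inserting Eq.~\eqref{Xmin} into Eq.~\eqref{master1}, and dropping a constant by Eq.~\eqref{gim2}, gives
\begin{gather}
\hat\Gamma_{dj}=\frac N6\sum_\beta\lambda_\beta x_\beta\,\psi(x_\beta),\\
\psi(y)=\ln y+3h(y)+\sum_\alpha\rho_\alpha\,\phi[x_\alpha,y]-2\sum_\alpha x_\alpha|V_{\alpha d}|^2\,\frac{\ln(x_\alpha/y)}{x_\alpha-y}.\label{psi}
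\end{gather}
We omit $\beta=u,c$, since $|\lambda_cx_c/\lambda_tx_t|\lesssim0.01$. Eq.~\eqref{gim2} then reads $\lambda_Ux_U=-\lambda_tx_t$. With $Nx_t=y_t^2/16\pi^2$ and $\ell=\ln(m_U^2/m_t^2)$,
\begin{gather}
g^L_{dj}+g^R_{dj}=-\frac{g\,y_t^2}{96\pi^2}\,V^*_{td}V_{tj}\,{\cal F},\label{gds}\\
{\cal F}=\psi(x_U)-\psi(x_t)+\frac{3m_d}{m_j-m_d}\left[\ell-h(x_t)+h(x_U)\right].\label{F}
\end{gather}

The real number ${\cal F}$ cannot vanish. The integral in Eq.~\eqref{h} shows that $h>0$ and $-1/x^2\le h'(x)<0$. Hence $\phi$ is convex, and $\phi[x_\alpha,y]$ increases with $y$. The last term of Eq.~\eqref{psi} also increases with $y$, because the logarithm is concave. Finally, $\ln y+3h(y)$ and $\ln y+h(y)$ increase for $y>3$, and $x_t\simeq4.1$. For every $m_U>m_t$ and every mixing we conclude that
\begin{equation}\label{pos}
{\cal F}>0\qquad{\rm and}\qquad{\cal F}>\ell-3h(x_t)\simeq\ell-0.53 .
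\end{equation}

For $m_U\gg m_t$ one has $\phi[x_t,x_U]\to\ln x_U$. Dropping terms of order $|V_{td}|^2$, $|V_{Ud}|^2$ and $\rho_c$, Eq.~\eqref{master1} gives
\begin{align}
\psi(x_U)-\psi(x_t)&\simeq\ell+0.47+\rho_t(\ell-1.47),\\
g^L_{sb}&\simeq-\frac{g\,y_t^2}{96\pi^2}\,V^*_{ts}V_{tb}\,\rho_t(\ell-1.47).
\end{align}
Three features matter.
\begin{itemize}
\item The right-handed term adds to the $s\to d$ amplitude. Taking $\rho_t\to0$ suppresses $b\to s$, but leaves $s\to d$ and $b\to d$ of the same order as before.

\item The phase of the kaon amplitude is that of $V_{td}^*V_{ts}$. The Grossman--Nir inequality~\cite{GN} becomes the prediction BR$(K_L\to\pi^0Z')\simeq0.7\,$BR$(K^+\to\pi^+Z')$.

\item The sign of the logarithm does not rely on the minimal model. With three families and a generic $W_u$, Eqs.~\eqref{IL} and \eqref{IR} give $-\frac N6\lambda_tx_t[1+|(W_u)_{13}|^2]$ as the coefficient of $L$ in $\hat\Gamma_{dj}$. No $W_u$ removes it. With several heavy quarks, finite terms could still be tuned against it.
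\end{itemize}

\subsection{Implications for the two scenarios}

We take $m_t=163$ GeV, $m_s/m_d=20$, $|V_{td}V_{ts}|=3.5\times10^{-4}$ and $|{\rm Im}\,V_{td}^*V_{ts}|=1.42\times10^{-4}$~\cite{PDG}. The rate formula of Ref.~\cite{KS2}, with Eq.~\eqref{gds} as the effective coupling, yields
\begin{equation}\label{KL}
{\rm BR}(K_L\to\pi^0Z')\simeq0.62\,P\,{\cal F}^2\left(\frac{g\times1~{\rm GeV}}{m_{Z'}}\right)^2 .
\end{equation}
The kinematic factor $P$ falls from 1 at $m_{Z'}=0$ to $0.79$ at $m_{Z'}=m_{\pi^0}$. QCD corrections are not included.

For $m_U=1.5$ TeV we have ${\cal F}\simeq5.6+3.0\rho_t$. At $g=10^{-3}$ and $m_{Z'}=m_{\pi^0}$, the branching ratio is at least $8\times10^{-4}$. Ref.~\cite{KS2} found $3.4\times10^{-6}$ before tuning and about $2\times10^{-9}$ after it. The cancellation of Scenario II thus does not survive the missing diagrams.

There is also a tree-level constraint, which does not depend on the loop. As noted in Ref.~\cite{KS2}, this alignment has $|g^L_{uc}|=\frac g3|V_{ud}V_{cd}|=0.073g$. Table~\ref{tab:in} then gives, for every $W_u$,
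\begin{equation}\label{charm}
g<1.9\times10^{-7}\,\frac{m_{Z'}}{100~{\rm MeV}} .
\end{equation}
At $m_{Z'}=128$ MeV this is 40 times below the smallest coupling of Scenario I and 4000 times below that of Scenario II. The question left open in Ref.~\cite{KS2} therefore has a negative answer. In the minimal model, Eqs.~\eqref{KL} and \eqref{charm} also imply BR$(K_L\to\pi^0Z')<2.3\times10^{-12}{\cal F}^2$. This is at most $1.7\times10^{-10}$ for $m_U=1.5$ TeV.

\section{Bounds for arbitrary charges and mixings}
\label{sec:general}

One may try to escape Eq.~\eqref{charm} by moving part of the mixing to the down sector, or by changing the charges. We now treat all such attempts together, in the setting of Section~\ref{sec:setting}.

\subsection{A sum rule protected from top and gauge loops}

At tree level, $SU(2)_L$ invariance gives the familiar relation
\begin{equation}\label{sum}
g^L_{uc}=\sum_{i,j=d,s,b}V_{ui}V^*_{cj}\,g^L_{ij}.
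\end{equation}
We need it to an accuracy better than $|V_{ub}V_{cb}|\sim10^{-4}$, whereas top loops are generically of order $10^{-2}$. In fact, Eq.~\eqref{sum} holds for the low-energy couplings to all orders in $y_t$ and in the SM gauge couplings.

To see this, set all quark Yukawa couplings except $y_t$ to zero. The SM then has a global $SU(2)_F$ symmetry which rotates the doublets $(u,d')_L$ and $(c,s')_L$ into each other. Its generators are traceless, so it has no anomaly with the gauge fields. Decompose the current in Eq.~\eqref{current} under $SU(2)_F$:
\begin{itemize}
\item The traceless part of the upper $2\times2$ block of $X_Q$ is a triplet. It multiplies the Noether current of $SU(2)_F$.
\item The entries $(X_Q)_{13}$ and $(X_Q)_{23}$ form a doublet.
\item Everything else, including $J_{\rm rest}$, is a singlet.
\end{itemize}
At first order in $g$, only the triplet can induce $c_L\to u_L$ or $s'_L\to d'_L$. At zero momentum transfer, the Ward identity equates the matrix element of a Noether current to its generator. Both transitions therefore have the coupling $g(X_Q)_{12}$, with no correction.

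The same symmetry makes $W$ couple $u$ only to $d'$ and $c$ only to $s'$, with equal strength. Hence $d'=\sum_iV_{ui}d_i$ and $s'=\sum_iV_{ci}d_i$, with the measured CKM elements. The $s'\to d'$ coupling is then the right-hand side of Eq.~\eqref{sum}, which proves the claim.

Within the SM, a violation needs a loop and two light Yukawa couplings. We estimate it as $y_b^2/16\pi^2\sim10^{-6}$ times the largest $Z'$ coupling. Long-distance weak emission~\cite{DiLuzio} is of order $G_Ff_\pi^2\sim10^{-7}$ in the same units. Both are negligible when all charges are of comparable size.

\subsection{From the four FCNCs to the charges}

Let $G_{ij}=g^L_{ij}/m_{Z'}$ be the Hermitian matrix of down-quark couplings, and let $G_{uc}=g^L_{uc}/m_{Z'}$. At leading order the eigenvalues of $G$ are the doublet charges times $g/m_{Z'}$. The inequalities below follow from Eqs.~\eqref{eps} and \eqref{sum} and CKM unitarity, with no further approximation.

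The sides $\tau_i=V_{ui}V^*_{ci}$ of the charm unitarity triangle obey $\sum_i\tau_i=0$. For $i\ne k$ one has $|{\rm Im}\,\tau_i\tau_k^*|=J$, the Jarlskog invariant. Numerically~\cite{PDG},
\begin{equation}
|\tau_d|\simeq|\tau_s|=0.219,\qquad|\tau_b|=1.56\times10^{-4},\qquad J=3.12\times10^{-5}.
\end{equation}
Define $z=\sum_i\tau_iG_{ii}$. Moving the off-diagonal terms of Eq.~\eqref{sum} to the other side gives
\begin{equation}
|z|\le\bar\epsilon\equiv\epsilon_{uc}+\sum_{i<j}\omega_{ij}\epsilon_{ij},\qquad \omega_{ij}=|V_{ui}V_{cj}|+|V_{uj}V_{ci}|,
\end{equation}
with $(\omega_{ds},\omega_{db},\omega_{sb})=(1.00,\,0.042,\,0.013)$. For distinct $i,j,k$, unitarity gives ${\rm Im}(z\tau_k^*)=\pm J(G_{ii}-G_{jj})$. Therefore
\begin{equation}\label{diag}
|G_{ii}-G_{jj}|\le|\tau_k|\,\bar\epsilon/J .
\end{equation}
CP violation is essential here. For $J=0$ the triangle collapses, and some non-universal diagonal $G$ gives no FCNC in any of the four channels.

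We will also need the splitting between the two eigenvalues of the $(d,s)$ block of $G$. By Eq.~\eqref{diag},
\begin{equation}\label{block}
\sqrt{(G_{dd}-G_{ss})^2+4|G_{ds}|^2}\le\Delta\equiv\sqrt{\left(|\tau_b|\bar\epsilon/J\right)^2+4\epsilon_{ds}^2}=3.6\times10^{-6}~{\rm GeV}^{-1}.
\end{equation}

\subsubsection{Any charges: the largest difference}

Call the difference between the largest and the smallest eigenvalue of a Hermitian matrix its spread. The spread of a sum is at most the sum of the spreads. The off-diagonal part $O$ of $G$ has spread at most $\sqrt{2\,{\rm Tr}\,O^2}$, and the diagonal part obeys Eq.~\eqref{diag}. Hence
\begin{equation}\label{B1}
\frac{g\,(q_{\max}-q_{\min})}{m_{Z'}}\le\frac{\max_k|\tau_k|}{J}\,\bar\epsilon+2\sqrt{\epsilon_{ds}^2+\epsilon_{db}^2+\epsilon_{sb}^2}.
\end{equation}

This is nearly attained. In the standard phase convention take $G_{db}=G_{sb}=0$, $G_{ds}=-i\epsilon_{ds}$ and $G_{uc}=i\epsilon_{uc}$. Since $J\neq0$, Eq.~\eqref{sum} can be solved for real diagonal entries. One finds $z\simeq i(\epsilon_{uc}+\omega_{ds}\epsilon_{ds})$, which saturates Eq.~\eqref{B1} within 2\%.

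\subsubsection{Three different charges: the smallest difference}

Removing $G_{db}$ and $G_{sb}$ changes $G$ by a matrix of norm at most $\sqrt{\epsilon_{db}^2+\epsilon_{sb}^2}$. By Weyl's inequality, no eigenvalue moves by more than this. Two eigenvalues of the remaining block-diagonal matrix obey Eq.~\eqref{block}. The smallest charge difference $\Delta q$ therefore satisfies
\begin{equation}\label{B2}
\frac{g\,\Delta q}{m_{Z'}}\le\Delta+2\sqrt{\epsilon_{db}^2+\epsilon_{sb}^2}.
\end{equation}

\subsubsection{Two equal charges: one special family}

This case contains $(B-L)_{23}$ and the third-family models. Up to a multiple of the identity, $G=\pm\kappa\,nn^\dagger$. Here $\kappa=g\Delta q/m_{Z'}$, and the unit vector $n$ is the special doublet in the $(d,s,b)$ basis. The $(d,s)$ block has splitting $\kappa(|n_d|^2+|n_s|^2)$, so Eq.~\eqref{block} gives
\begin{equation}\label{B3}
\kappa\,(1-|n_b|^2)\le\Delta .
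\end{equation}

It remains to bound $y\equiv\kappa|n_b|^2$. For $\alpha=u,c$,
\begin{equation}
\kappa\,(Vn)_\alpha n_b^*=V_{\alpha b}\,y\pm\left(V_{\alpha d}G_{db}+V_{\alpha s}G_{sb}\right).
\end{equation}
The bracket has modulus at most $a_\alpha\equiv|V_{\alpha d}|\epsilon_{db}+|V_{\alpha s}|\epsilon_{sb}$. Eq.~\eqref{sum} gives $|G_{uc}|=\kappa|(Vn)_u||(Vn)_c|$. If $|V_{\alpha b}|y>a_\alpha$ for both $\alpha$, then
\begin{equation}
y\,\epsilon_{uc}\ge\left(|V_{ub}|y-a_u\right)\left(|V_{cb}|y-a_c\right)\ge|\tau_b|\,y^2-\left(|V_{cb}|a_u+|V_{ub}|a_c\right)y .
\end{equation}
Thus $|\tau_b|y\le\epsilon_{uc}+|V_{cb}|a_u+|V_{ub}|a_c$. The same inequality is immediate if $|V_{\alpha b}|y\le a_\alpha$ for either $\alpha$. Adding Eq.~\eqref{B3}, we obtain for every $n$
\begin{equation}\label{B4}
\frac{g\,\Delta q}{m_{Z'}}\le\frac{\epsilon_{uc}+\omega_{db}\epsilon_{db}+\omega_{sb}\epsilon_{sb}}{|V_{ub}V_{cb}|}+\Delta=9.1\times10^{-4}~{\rm GeV}^{-1}.
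\end{equation}

The choice $n=(0,0,1)$ with $\kappa=\epsilon_{uc}/|\tau_b|$ satisfies all four limits and comes within 2\% of Eq.~\eqref{B4}. So no tuning of angles or phases does appreciably better than exact alignment with $b_L$. The bound hardly depends on the strange-quark input. Even the trivial limit BR$(\Sigma^+\to pZ')<1$ would weaken it by less than 5\%.

\begin{table}[t]
\begin{center}
\begin{tabular}{l|c|c|cc}
Doublet charges & Charge difference & Eq. & ~$m_{Z'}<2m_\mu$~ & ~very light $Z'$~\\ \hline\hline
arbitrary & largest & \eqref{B1} & 0.2 & 1.2\\
two equal & nonzero & \eqref{B4} & 1.1 & 1.6\\
two equal, $|n_b|^2\le\frac12$ & nonzero & \eqref{B3} & 140 & 870\\
all different & smallest & \eqref{B2} & 270 & 1600\\ \hline
\end{tabular}
\end{center}
\caption{Lower limits in TeV on $m_{Z'}/(g\times\text{charge difference})$. The last two columns use the two rows of Table~\ref{tab:in}. The right-handed couplings are arbitrary, and the left-handed mixing is restricted only as shown.}
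\label{tab:out}
\end{table}

Table~\ref{tab:out} collects the results. Read as statements about the eigenvalues of the low-energy matrix $G$, they share the all-orders validity of Eq.~\eqref{sum}. Loops enter only when those eigenvalues are identified with charges. The relative correction is of order $\eta=(y_t^2/16\pi^2)\ln(\Lambda^2/m_t^2)$, about 2\% for a TeV-scale completion.

The second row needs more care, because loops split the degenerate pair. By $SU(2)_F$, the splitting near $n=(0,0,1)$ is only $\delta\sim\eta\kappa|V_{cb}|^2$. The nearest degenerate matrix obeys Eq.~\eqref{eps} with each $\epsilon_{ij}$ increased by $\delta/2$. We therefore estimate a relative correction $\eta|V_{cb}/2V_{ub}|\sim10\%$ to Eq.~\eqref{B4}. If mixing with vector-like doublets splits the pair by more, the first row should be used.

\subsection{Implications for $(g-2)_\mu$}

Let $q_\mu$ be the vector charge of the muon, and assume flavor-diagonal charged-lepton couplings. An axial coupling would only lower the result. With $R=m_{Z'}^2/m_\mu^2$, $Z'$ exchange gives
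\begin{equation}
\Delta a_\mu=\frac{g^2q_\mu^2}{8\pi^2}\int_0^1\frac{2t^2(1-t)\,dt}{t^2+R(1-t)}\le\frac{16\ln2-11}{2\pi^2}\,\frac{g^2q_\mu^2m_\mu^2}{m_{Z'}^2}.
\end{equation}
The inequality holds because $R$ times the integral increases with $R$, and the integral equals $16\ln2-11$ at $R=4$.

Let $\Delta q$ be the smallest nonzero difference of doublet charges. Eqs.~\eqref{B2} and \eqref{B4} together cover every non-universal assignment. At leading order they give
\begin{equation}\label{final}
\frac{m_{Z'}}{g\,\Delta q}>1.1~{\rm TeV},\qquad\Delta a_\mu<4.2\times10^{-11}\left(\frac{q_\mu}{\Delta q}\right)^2 .
\end{equation}

For $B-L$ normalization, $\Delta q=\frac13$ and $|q_\mu|=1$, this means $g<2.7\times10^{-4}\,(m_{Z'}/100~{\rm MeV})$ and $\Delta a_\mu<3.8\times10^{-10}$. The latter is one seventh of the shift sought in Ref.~\cite{KS1}. The standard limits that do not involve quark couplings are $g\lesssim6\times10^{-4}$ from NA64$\mu$ at low mass, quoted for $L_\mu-L_\tau$~\cite{NA64}, and $g<1.1\times10^{-3}$ from neutrino tridents at 100 MeV~\cite{KS1}. Eq.~\eqref{final} is stronger by a factor of about 20 at 10 MeV and 4 at 100 MeV.\footnote{Neutrino oscillation and scattering data can compete for particular charges of the light quarks and neutrinos. Our limit on $g$ needs only that $Z'$ be invisible.}

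For $(B-L)_{23}$ in its intended sense, the neutral doublet is not mostly $b_L$. The third row of Table~\ref{tab:out} then applies, however the CKM mixing is shared between the up and down sectors:
\begin{equation}
g<2.2\times10^{-6}\,\frac{m_{Z'}}{100~{\rm MeV}},\qquad\Delta a_\mu<3\times10^{-14}.
\end{equation}

\section{Conclusions and discussions}
\label{sec:con}

We have calculated the complete one-loop $d_j\to d_iZ'$ vertex in flavored $U(1)$ models whose CKM matrix comes from up-type singlet quarks. In the minimal $(B-L)_{23}$ model the kaon amplitude has a fixed phase and a lower bound, Eq.~\eqref{pos}. Charm decays exclude the couplings of both scenarios of Ref.~\cite{KS2} for every right-handed mixing.

More generally, quark mixing cannot hide family-dependent doublet charges. Because the CKM matrix violates CP, four transitions control the whole traceless part of the doublet coupling matrix. The weakest case is a special third family aligned with $b_L$. There the limit is set by $\Lambda_c\to pZ'$, so a better search for this decay improves Eq.~\eqref{final} directly.

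The general bound has three limitations. First, it says nothing about universal doublet charges, as in $L_\mu-L_\tau$, and it permits a large $\Delta a_\mu$ if $|q_\mu|\gg\Delta q$. Second, a limit derived for a fixed alignment, such as that of Ref.~\cite{Greljo}, can be stronger in its own model. Third, heavy singlet quarks violate Eq.~\eqref{sum} at second order in their mixing angles $\theta$ with the light doublets. Such a term adds to $\epsilon_{uc}$. It is harmless in the last two rows of Table~\ref{tab:out} if $\theta^2\ll0.1$. The first two rows require products such as $\theta_u\theta_c$ to be well below $10^{-4}$, and a completion tuned at that level is not covered.

\appendix

\section{Checks of the loop calculation}

For universal vector charges, $X_L=X_R=q_i\cdot1$, the current is conserved. Eqs.~\eqref{master1} and \eqref{master2} vanish, as they must.

Next keep three families and only the top mass, and subtract the pole in the $\overline{\rm MS}$ scheme. Before the rotations $A_{L,R}$, the correction to the charge matrix is
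\begin{equation}
\hat\Gamma-\tfrac12\{\hat{\cal Z},q\}=\frac{y_t^2}{16\pi^2}V^\dagger HV .
\end{equation}
Eqs.~\eqref{IL} and \eqref{IR} give, for $\alpha,\beta\in\{u,c\}$,
\begin{equation}
H_{\alpha\beta}=0,\qquad H_{\alpha t}=-\tfrac12(1+{\cal B})(X_L)_{\alpha t},\qquad H_{tt}={\cal B}\,(X_R-X_L)_{tt},
\end{equation}
where
\begin{equation}
{\cal B}=\frac12\ln\frac{\mu^2}{m_t^2}-\frac14-\frac32\,\frac{1-x_t+\ln x_t}{(1-x_t)^2}.
\end{equation}
This reproduces the weak-scale matching of a derivatively coupled axion~\cite{Bauer}, including the constants, as the Goldstone equivalence theorem requires. The vanishing of $H_{uc}$ is the one-loop instance of the non-renormalization of Eq.~\eqref{sum}.

Finally, the coefficient of $L$ in $E_{ij}=-\hat{\cal Z}_{ij}/2$ is $\frac34(y_t^2/16\pi^2)V^*_{ti}V_{tj}$. This is the flavor-changing term of the SM running, $16\pi^2\,dY_d/d\ln\mu\supset-\frac32Y_uY_u^\dagger Y_d$.

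\end{document}
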